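\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
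\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Compact Integrations]{Holonomy, Extended Monodromy and Compact Integrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Lie algebroids are integrated by a compact Lie groupoid, and which Poisson manifolds by a compact symplectic groupoid. The anchor may have non-constant rank, and the same criteria decide the existence of an s-proper integration around any compact saturated set. The extended monodromy groups, which were introduced as obstructions for this problem, give one of the conditions. We identify the others: the holonomy must be compact, and a global class must be torsion. In the regular case this class is computed by a differential in a Leray spectral sequence. As an application, we exhibit Poisson structures on a nilmanifold, with trivial extended monodromy, which are of compact type exactly when five symplectic areas are linearly dependent over $\Q$.
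\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorem of Crainic and Fernandes \cite{CF1} decides whether a Lie algebroid $A\to M$ is integrable: its Weinstein groupoid $\cG(A)$ is smooth exactly when its monodromy groups are uniformly discrete. Averaging, linearization and Duistermaat--Heckman theory require more. They call for an integration which is compact, or at least {\bf s-proper}, meaning Hausdorff with proper source map. (All integrations in this paper have connected source fibers.) The Weinstein groupoid is seldom of this kind, just as the simply connected group of $\mathfrak u(n)$ is not compact, so one has to search among its quotients.

The Poisson manifolds with a compact, or s-proper, symplectic integration are those of {\bf compact type}, or {\bf s-proper type}, studied by Crainic, Fernandes and Mart\'inez Torres \cite{CFM1,CFM2,CFM3}. These authors introduced the {\bf extended monodromy groups} $\cN^\ext_x$ as obstructions to s-properness. Contreras and Fernandes \cite{CoF} defined these groups for every Lie algebroid, interpreted them by means of the genus integration, and proved that they are discrete whenever an s-proper integration exists. The problem for which the groups were introduced remained:
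\begin{itemize}
\item Which Lie algebroids have a compact integration?
\item Which Poisson manifolds are of compact type, or of s-proper type?
\end{itemize}
We solve it over a compact base and, more generally, around any compact saturated subset of the base.

Three notions enter the answer. The {\bf holonomy group} $\Hol_x(A)$ consists of the germs of inner automorphisms of $A$ fixing $x$, modulo those generated by sections vanishing at $x$. It is the adjoint group for a Lie algebra, and the usual holonomy group for a foliation. A {\bf lattice} $\Lambda$ is a family of lattices in the centers of the isotropy Lie algebras of the regular points, which is flat along the leaves and extends suitably to the singular points. Finally, when $\Lambda$ contains the extended monodromy, a certain sheaf of abelianized isotropy groups defines an extension class $o(A,\Lambda)$, the {\bf obstruction class}. Our first main result is:

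\begin{theorem}\label{thm:1}
A Lie algebroid $A$ over a compact manifold has a compact integration if and only if:
\begin{enumerate}[(i)]
\item $A$ is integrable;
\item its leaves and its holonomy groups are compact;
\item it has a lattice $\Lambda$ containing the extended monodromy groups of the regular points;
\item this lattice can be chosen so that $o(A,\Lambda)$ is torsion.
\end{enumerate}
\end{theorem}

The last two conditions concern only the center of $A$, so we obtain:

\begin{corollary}
Suppose that $M$ is compact and that the isotropy Lie algebras of $A\to M$ have trivial center on a dense set. Then $A$ has a compact integration if and only if it is integrable and its leaves and holonomy groups are compact.
\end{corollary}

For Poisson manifolds the criterion simplifies. A lattice spanned by differentials of Casimir functions is called an {\bf integral affine structure} (Definition \ref{def:IAS}). Integrability, linearizability and compactness of the holonomy now become consequences of elementary conditions.

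\begin{theorem}\label{thm:2}
Let $(M,\pi)$ be a Poisson manifold and $C\subset M$ a compact saturated set. Some saturated neighborhood of $C$ is of s-proper type if and only if, on some saturated neighborhood of $C$:
\begin{enumerate}[(i)]
\item the leaves are compact, the leaf space is Hausdorff, and the isotropy Lie algebras are compact;
\item there is an integral affine structure $\Lambda$ containing all the extended monodromy groups;
\item it can be chosen so that the obstruction class $o(\pi,\Lambda)$ is torsion.
\end{enumerate}
Condition (iii) can be omitted if $C$ is a single leaf, or if no leaf has a finite cover with positive first Betti number.
\end{theorem}

Every Poisson manifold of compact type is regular \cite{CFM3}, and in the regular case everything can be expressed in classical terms. Let $p:M\to B$ be the projection to the leaf space and $\omega$ the leafwise symplectic form. Given a transverse integral affine structure, let $\cA$ be the sheaf of Casimirs which are affine with rational linear part.

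\begin{theorem}\label{thm:3}
A compact regular Poisson manifold is of compact type if and only if its leaves are compact, $B$ is Hausdorff, and there is a transverse integral affine structure such that
\[ [\omega]\in H^0(B;R^2p_*\cA)\qquad\text{and}\qquad \d_2[\omega]=0\in H^2(B;R^1p_*\cA), \]
where $\d_2$ is the differential of the Leray spectral sequence of $p$.
\end{theorem}

The first condition says that the symplectic areas of closed surfaces in the holonomy covers of the leaves vary affinely. The second one is of an arithmetic nature. Example \ref{ex:five} gives Poisson structures $\pi_a$, $a\in(\R\setminus\{0\})^5$, on a compact $12$-manifold. Their extended monodromy is trivial, and their cotangent algebroids all have compact integrations. Nevertheless, $\pi_a$ is of compact type if and only if $a_1,\dots,a_5$ are linearly dependent over $\Q$.

The closest earlier work is the following. The Poisson manifolds whose Weinstein groupoid is itself compact were characterized in \cite{CFM1}. For regular Poisson manifolds, the necessity of our conditions is essentially contained in \cite{CFM2}. There one finds the integral affine structure, the linear variation of $[\omega]$, the fact that the class of Dazord and Delzant \cite{DD} is pulled back from the leaf space, and a construction of integrations out of isotropic realizations. The algebroid of a closed $2$-form is treated in \cite{Cr,CoF}. Our holonomy groups are the isotropy groups of the holonomy groupoid of Joshi and Villatoro \cite{JV}, which builds on \cite{AS,Fe}. The idea of linearizing an algebroid by first integrating it to a proper groupoid comes from \cite{CF3}. What is new here is the sufficiency of the conditions, and the treatment of singular algebroids.

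Here is the plan of the paper. Section 2 studies central sections and holonomy. Section 3 introduces lattices and the obstruction class. Theorem \ref{thm:1} is proved in Section 4 and Theorem \ref{thm:2} in Section 5. Section 6 computes the obstruction in the regular case, proves Theorem \ref{thm:3}, and gives the examples. Section 7 lists what we leave open. Appendix A contains a stability result used throughout.

\section{Central sections and holonomy}

In Sections 2 and 3, $A\to M$ is an integrable Lie algebroid with anchor $\rho$ and isotropy Lie algebras $\gg_x$. We write $\cG=\cG(A)$, and we do not assume that $\cG$ is Hausdorff.

\subsection{Central sections}
Conjugation by a local bisection $b$ of $\cG$ induces a local automorphism $\Ad_b$ of $A$.

\begin{definition}
A local bisection $\sigma$ of $\cG$ is {\bf central} if $\Ad_\sigma$ is the identity. A local section $\zeta$ of $A$ is {\bf central} if it commutes with all local sections. These form sheaves of groups on $M$, denoted by $\cZ$ and $\fz$.
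\end{definition}

Central bisections take values in the isotropy groups. By the Leibniz rule, central sections of $A$ take values in the centers $Z(\gg_x)$. We have a homomorphism $\exp:\fz\to\cZ$, and evaluation maps $\ev:\cZ_x\to\cG_x$ and $\ev:\fz_x\to\gg_x$. Let us collect some basic facts.

\begin{enumerate}[(Z1)]
\item If $\sigma$ is central over $W$, conjugation by $\sigma$ is the identity on the source-connected component of $\cG|_W$, which is a neighborhood of the units. So the germ $g\cdot\sigma:=b\sigma b^{-1}$ depends only on the value $g$ of the bisection $b$. This defines a continuous action of $\cG$ on the \'etale space of $\cZ$, and similarly on that of $\fz$. The identity component $\cG_x^0$ acts trivially on $\cZ_x$, and $\tau(x)$ acts by conjugation by $\tau$, for $\tau\in\cZ_x$. Hence germs with value in $\cG^0_x$, in particular those in $\exp\fz_x$, lie in the center of $\cZ_x$.

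\item An action of $\cG$ on a sheaf trivializes its pullback along $\t:\s^{-1}(x)\to M$. Since $\s^{-1}(x)$ is connected, every morphism between such sheaves is equivariant, and every locally constant subsheaf is invariant.

\item Let $T$ be a slice at $x$, that is, a small transversal complementary to the leaf. Over a neighborhood of $x$, $\cG$ is the product of $\cG|_T$ with the pair groupoid of a ball, and central sections are constant along this ball. So central germs at $x$ can be computed in $\cG|_T$ and in its algebroid $A_T$.

\item If $G$ is an s-proper integration, its source map is a fiber bundle, and $\cG$ is the fiberwise universal cover. Thus $G=\cG/D$ for a locally constant subsheaf $D\subset\cZ$ with finitely generated stalks. The central bisections of $G$ form the sheaf $\cZ/D$.
\end{enumerate}

We will use the linearization theorem \cite{We,Zu,CS} in the following form. If $G$ is s-proper, its restriction to a suitable slice at $x$ is isomorphic to $G_x\ltimes V$, where $V$ is a ball in the normal representation $\nu_x$ of the compact group $G_x$.

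\subsection{Compact holonomy}

\begin{definition}
Let $E_x:=\ev(\cZ_x)$, a normal subgroup of $\cG_x$. The {\bf holonomy group} at $x$ is $\Hol_x(A):=\cG_x/E_x$. We say that it is compact if $E_x$ is cocompact in $\cG_x$.
\end{definition}

A bisection $b$ has $b(x)\in E_x$ exactly when $\Ad_b=\Ad_{b'}$ near $x$ for some $b'$ with $b'(x)=1_x$. This is the description given in the Introduction. We also put
\[ \fc_x:=\ev(\fz_x)\subset Z(\gg_x),\qquad \fz_{x,0}:=\{\zeta\in\fz_x:\zeta(x)=0\}. \]
Note that $\exp$ is injective on $\fz_{x,0}$.

\begin{proposition}\label{prop:local}
Assume that $\Hol_x(A)$ is compact, and let $\gg=\gg_x$. Then:
\begin{enumerate}[(a)]
\item near $x$ we have $A_T\simeq\gg\ltimes V$, where $V$ is a ball in an orthogonal representation of a compact connected group $K$ with Lie algebra $\gg$;
\item $\fc_x$ consists of the elements of $Z(\gg)$ acting trivially on $V$, and $E_x$ is a closed subgroup with identity component $\exp\fc_x$;
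\item the kernel of $\ev:\cZ_x\to\cG_x$ is $\exp\fz_{x,0}$.
\end{enumerate}
In particular, $\cZ_x/\exp\fz_x\simeq\pi_0(E_x)$.
\end{proposition}

\begin{proof}
The isotropy group of $\cG(A_T)$ at $x$ is the simply connected group $\widehat G$ of $\gg$. The morphism $\cG(A_T)\to\cG|_T$ is \'etale and maps $\widehat G$ onto $\cG^0_x$. So a central germ with value in $\cG_x^0$ lifts to $\cG(A_T)$, with any prescribed lift of its value. Hence the preimage $\widehat E\subset\widehat G$ of $E_x\cap\cG^0_x$ is the group of values of central germs of $\cG(A_T)$. It is central in $\widehat G$, and it is cocompact because $\cG_x^0$ is open in $\cG_x$. Therefore $\Ad(\widehat G)$ is compact, and $\widehat G$ is the product of a compact semisimple group with the vector group $Z(\gg)$.

Choose elements of $\widehat E$ whose projections form a basis of $Z(\gg)$, and central germs with these values. By (Z1) the germs commute and are fixed by $\widehat G$. So Proposition \ref{prop:stability} applies to the group they generate, for the algebroid $A_T$ and its leaf $\{x\}$. It gives an s-proper integration of $A_T$ near $x$ with connected isotropy group $K$. The linearization theorem yields (a).

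Now $\cG(A_T)=\widehat G\ltimes V$ near $x$, and a central germ is a germ of a map $\sigma:V\to\widehat G$ such that
\[ \sigma(v)v=v,\qquad \sigma(gv)=g\sigma(v)g^{-1}. \]
Its value at $0$ is central. It acts trivially on $V$, as we see by letting $t\to0$ in $\sigma(tv)v=v$. Conversely, an element of $\widehat G$ with these two properties is a constant central bisection. So $\widehat E$ is the closed subgroup defined by these properties. The same argument shows that $\fc_x$ is its Lie algebra, and (b) follows.

For (c), lift the germ so that $\sigma(0)=1$, and write $\sigma=\exp\zeta$ with $\zeta(0)=0$. Then $\zeta$ is equivariant. Moreover, $\zeta(v)$ acts by a small skew-symmetric matrix whose exponential fixes $v$, so $\zeta(v)v=0$. Hence $\zeta$ is central.
\end{proof}

Let $M^\reg$ be the set of {\bf regular points}, near which $\rho$ has constant rank. In the model above, $x$ is regular exactly when $K$ acts trivially on $V$. Suppose that all holonomy groups are compact. Then the centers $Z(\gg_y)$ form a vector bundle over $M^\reg$ with a flat connection along the leaves, and there $\fz$ is the sheaf of flat sections. For a compact connected group action, the orbits of non-maximal dimension form a locally finite union of submanifolds of codimension at least two \cite[\S2.8]{DK}. Therefore:
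\begin{equation}\label{eq:connected}
W\cap M^\reg\ \text{is connected and dense in $W$, for every connected open }W\subset M.
\end{equation}

\section{Lattices and the obstruction class}

\subsection{Extended monodromy}
Let $L$ be the leaf through $x$. The abelianized isotropy algebras form a flat bundle $\gg_L^\ab\to L$, with holonomy cover $\tilde L^h\to L$. A splitting of the anchor of $A|_L$ has a curvature in $\Omega^2(L;\gg^\ab_L)$. The group $\cN^\ext_x\subset\gg_x^\ab$ consists of its periods over $H_2(\tilde L^h;\Z)$. This definition does not require integrability.

We only meet compact Lie algebras $\gg_x$, and we identify $\gg_x^\ab$ with $Z(\gg_x)$. We need two results from \cite{CoF}. First, by \cite[Prop.~4.2]{CoF}, the ordinary monodromy group $\cN_x=\{v\in Z(\gg_x):\exp v=1_x\}$ satisfies
\begin{equation}\label{eq:mon}
\cN_x\subset\cN_x^\ext,
\end{equation}
whether or not $A$ is integrable. Second, let $\cG_x'\subset\cG_x$ be the subgroup acting trivially on $Z(\gg_x)$. It is the isotropy group of the Weinstein groupoid of the pullback of $A|_L$ to $\tilde L^h$. The description of the genus integration of this pullback \cite[Thm.~3.6, Props.~5.1 and 5.2]{CoF} gives
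\begin{equation}\label{eq:ext}
\cN^\ext_x=\{v\in Z(\gg_x):\ \exp v\in(\cG'_x,\cG'_x)\},
\end{equation}
where $(H,H)$ denotes the commutator subgroup of $H$.

\subsection{Lattices}
In the rest of this section all holonomy groups are compact. Lattices in vector spaces are understood to have full rank.

\begin{definition}
A {\bf lattice} in $A$ is a smooth bundle of lattices $\Lambda(y)\subset Z(\gg_y)$, $y\in M^\reg$, whose local sections are central, and which has the following property. For $x\in M$, let $\Lambda_x\subset\fz_x$ be the group of germs whose values at regular points lie in this bundle. Then $\ev$ maps $\Lambda_x$ isomorphically onto a lattice $\Lambda(x)\subset\fc_x$.

We say that $\Lambda$ {\bf contains the extended monodromy} if $\cN^\ext_y\subset\Lambda(y)$ for all $y\in M^\reg$.
\end{definition}

The groups $\Lambda_x$ form a subsheaf $\Lambda\subset\fz$. It is locally constant over $M^\reg$, so it is invariant by (Z2). For each integer $m\geq1$, $\frac1m\Lambda$ is again a lattice. We write $\Lambda_\Q=\bigcup_m\frac1m\Lambda$.

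\begin{lemma}\label{lem:comm}
If $\Lambda$ contains the extended monodromy and $\zeta\in\fz_x$ satisfies $\exp\zeta\in(\cZ_x,\cZ_x)$, then $\zeta\in\Lambda_x$.
\end{lemma}

\begin{proof}
For $y$ near $x$, $\exp\zeta(y)$ is a product of commutators of elements of $E_y\subset\cG'_y$. So $\zeta(y)\in\cN^\ext_y$ by \eqref{eq:ext}. If $y$ is regular, this lies in $\Lambda(y)$.
\end{proof}

\subsection{The obstruction class}
Let $\Lambda$ contain the extended monodromy. Put
\[ \cH:=\cZ/\big((\cZ,\cZ)\exp\fz\big), \]
a sheaf with stalks $\pi_0(E_x)^\ab$. By the lemma, we have a short exact sequence of sheaves of abelian groups:
\begin{equation}\label{eq:seq}
0\longrightarrow\fz/\Lambda\xrightarrow{\ \exp\ }\cZ/\big((\cZ,\cZ)\exp\Lambda\big)\longrightarrow\cH\longrightarrow0.
\end{equation}

\begin{definition}
The {\bf obstruction class} $o(A,\Lambda)\in\Ext^1_M(\cH,\fz/\Lambda)$ is the class of \eqref{eq:seq}. A {\bf character} for $\Lambda$ is a homomorphism of sheaves $\chi:\cZ\to\fz/\Lambda$ such that $\chi(\exp\zeta)=[\zeta]$.
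\end{definition}

\begin{lemma}\label{lem:char}
We have $m\cdot o(A,\Lambda)=0$ if and only if $\frac1m\Lambda$ has a character.
\end{lemma}

\begin{proof}
Characters are the same as retractions of \eqref{eq:seq}. The class $o(A,\frac1m\Lambda)$ is the image of $o(A,\Lambda)$ under the projection $\fz/\Lambda\to\fz/\frac1m\Lambda$. This projection is multiplication by $m$, followed by the isomorphism given by division by $m$.
\end{proof}

\section{Existence of s-proper integrations}

Theorem \ref{thm:1} is the case $C=M$ of the following result.

\begin{theorem}\label{thm:main}
Let $A\to M$ be a Lie algebroid and $C\subset M$ a compact saturated set. The following are equivalent:
\begin{enumerate}[(a)]
\item $A$ has an s-proper integration over some saturated neighborhood of $C$;
\item over some saturated neighborhood of $C$, $A$ is integrable, has compact leaves and compact holonomy groups, and has a lattice $\Lambda$ which contains the extended monodromy and for which $o(A,\Lambda)$ is torsion.
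\end{enumerate}
The condition on $o(A,\Lambda)$ can be omitted if $C$ is a single leaf, or if all stalks of $\cH$ are finite.
\end{theorem}

We will use two theorems of Schur \cite[\S10.1]{Ro}. If a group $H$ has a central subgroup $Z$ of finite index $n$, then $h\mapsto h^n$ is a homomorphism $H\to Z$, and $(H,H)$ is finite.

\subsection{The conditions are necessary}\label{sec:nec}
Let $G=\cG/D$ be s-proper. Its leaves are compact. So are the holonomy groups, because $E_x$ contains the cocompact subgroup $\ev(D_x)$.

After shrinking the neighborhood of $C$, finitely many linear models $G_x\ltimes V$ meet all leaves. A representation of a compact group has finitely many orbit types. So the pairs $(G_y,\nu_y)$ fall into finitely many isomorphism classes.

\smallskip
\emph{The lattice.} For regular $y$, let $\Lambda^0(y)$ be the kernel of $\exp_G:Z(\gg_y)\to G_y$. In the linear model at a regular point these groups are constant, so they form a smooth bundle with central sections.

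Let $x$ be arbitrary. By density of $M^\reg$, a germ $\zeta\in\fz_x$ lies in $\Lambda^0_x$ if and only if $\exp_G\zeta=1$. In the linear model write $\zeta=\lambda+\zeta_0$, with $\lambda\in\fc_x$ constant and $\zeta_0\in\fz_{x,0}$. Then $\exp_G\zeta=1$ if and only if $\exp_G\lambda=1$ and $\zeta_0=0$. Now $\fc_x$ is the Lie algebra of a torus, namely the identity component of the group of central elements of $G_x^0$ acting trivially on $V$. Hence $\Lambda^0$ is a lattice.

\smallskip
\emph{The extended monodromy.} Let $G'_y\subset G_y$ be the subgroup acting trivially on $Z(\gg_y)$. By \eqref{eq:ext},
\[ \exp_G(\cN^\ext_y)\subset(G'_y,G'_y)\cap\exp_G Z(\gg_y). \]
The group on the right is finite. Indeed, the semisimple part of $G^0_y$ meets the central torus in a finite group, and the quotient of $G_y'$ by this semisimple part has a central subgroup of finite index. Only finitely many groups $G_y$ occur, so there is an integer $m$ with
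\begin{equation}\label{eq:uniform}
\exp_G(m\,\cN_y^\ext)=\{1\}\qquad\text{for all }y,\text{ regular or not}.
\end{equation}
Thus $\frac1m\Lambda^0$ contains the extended monodromy.

\smallskip
\emph{The character.} As in the proof of Proposition \ref{prop:local}, the linear model shows that the values of the central germs of $G$ at $y$ form the kernel $\bar E_y$ of the action of $G_y$ on $\gg_y\oplus\nu_y$. The image of $\exp\fz_y$ in $\cZ_y/D_y$ is a central subgroup, isomorphic to $\fz_y/\Lambda^0_y$, with quotient $\pi_0(\bar E_y)$. Let $N$ be a multiple of $m$ and of the finitely many numbers $|\pi_0(\bar E_y)|$. Then
\begin{equation}\label{eq:power}
\sigma^N\in D\cdot\exp\fz\qquad\text{for every germ }\sigma\in\cZ.
\end{equation}
By Schur's theorem, $\sigma\mapsto\sigma^N$ defines a homomorphism of sheaves $\cZ\to\fz/\Lambda^0$. It sends $\exp\zeta$ to $[N\zeta]$. Dividing by $N$, we get a character for $\frac1N\Lambda^0$. This proves (a) $\Rightarrow$ (b).

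\subsection{The conditions are sufficient}
We may assume that the conditions in (b) hold on all of $M$. We start with a statement about stalks.

\begin{lemma}\label{lem:stalk}
Let $\chi_x:\cZ_x\to\fz_x/\Lambda_x$ be a $\cG_x$-equivariant homomorphism such that $\chi_x(\exp\zeta)=[\zeta]$. Then $\Delta=\Ker\chi_x$ is $\cG_x$-invariant, and $\ev$ maps it injectively onto a discrete cocompact subgroup of $\cG_x$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\in\Delta$ has value $\exp v$, with $v\in\fc_x$. By Proposition \ref{prop:local}(c), $\sigma=\exp\zeta$ for some $\zeta\in\fz_x$ with $\zeta(x)=v$. Since $\chi_x(\sigma)=0$, we have $\zeta\in\Lambda_x$. For $v=0$ this forces $\zeta=0$, so $\ev$ is injective on $\Delta$.

In general, we see that the preimage of $\ev(\Delta)$ under $\exp:\fc_x\to E_x$ is the lattice $\Lambda(x)$. So $\ev(\Delta)$ meets the identity component of $E_x$ in a discrete cocompact subgroup. It meets every component, because $\cZ_x=\Delta\cdot\exp\fz_x$. Finally, $E_x$ is closed and cocompact in $\cG_x$.
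\end{proof}

By Lemma \ref{lem:char}, after replacing $\Lambda$ by $\frac1m\Lambda$ we have a character $\chi$. It is equivariant by (Z2). Put $D^+:=\Ker\chi$. By Lemma \ref{lem:stalk} and Proposition \ref{prop:stability}, each $x$ has a connected saturated neighborhood $U_x$ with an s-proper integration
\[ G^x=\cG|_{U_x}/D^x,\qquad D^x\subset D^+,\qquad D^x_x=D^+_x. \]
For $y\in U_x$, the group $D^x_y$ has finite index in $D^+_y$, since both evaluate injectively onto discrete cocompact subgroups of $\cG_y$. The sheaf $D^+$ can jump at singular points, so the groupoids $G^x$ need not agree on overlaps. We construct a common finite cover.

\smallskip
\emph{Step 1: $D^+$ is locally constant over $M^\reg$.} Let $x$ be regular, and linearize $G^x$ as $H\ltimes V$. Here $H^0$ acts trivially on $V$. Let $v\in V$ and $\sigma\in D^+_v/D^x_v$, a central germ of $G^x$ of finite order.

The value $k\in H$ of $\sigma$ acts trivially on $\gg_x\oplus\nu_x$, so it defines a constant central bisection over all of $V$. By Proposition \ref{prop:local}(c), $\sigma=k\exp\zeta$ with $\zeta(v)=0$. Since $\sigma$ has finite order, so does $k$, and $\zeta=0$.

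The character descends to $\cZ/D^x$. Thus $\chi(k)$ is a section over $V$ of the torsion subsheaf $\Lambda_\Q/\Lambda$ of $\fz/\Lambda$, which is locally constant over $M^\reg$. This section vanishes at $v$, hence also at $x$. So $k\in D^+_x/D^x_x=\{1\}$. Therefore $D^+=D^x$ near $x$.

\smallskip
\emph{Step 2: the regular part.} By Step 1 and \eqref{eq:connected}, the index $[D^+_y:D^x_y]$ takes a constant value $n_x$ on $U_x\cap M^\reg$. Cover $C$ by $U_{x_1},\dots,U_{x_l}$, let $U$ be their union, and let $n=\max n_{x_i}$.

For $y\in U\cap M^\reg$, let $D_y$ be the intersection of all subgroups of $D_y^+$ of index at most $n$. Since $D_y^+$ is finitely generated, this is a characteristic subgroup of finite index. So $D$ is a locally constant sheaf over $U\cap M^\reg$, contained with finite index in each $D^{x_i}$.

\smallskip
\emph{Step 3: extension to the singular points.} Extend $D$ to $U$ as the sheaf of central bisections whose germs at regular points lie in $D$.

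Let $W\subset U_{x_i}$ be a ball, so that $D^{x_i}|_W$ is a constant sheaf, with group $\Delta$. Over the connected set $W\cap M^\reg$, the subsheaf $D$ is constant, given by a subgroup $\Delta'\subset\Delta$ of finite index. A section of $D$ over $W$ agrees on $W\cap M^\reg$ with one element of $\Delta'$. It agrees with it on $W$, because $M^\reg$ is dense and $\cG|_{U_{x_i}}$ is Hausdorff. Hence $D|_W$ is the constant sheaf $\Delta'$.

So $D$ is locally constant, hence invariant, and has finite index in each $D^{x_i}$. Over $U_{x_i}$ the groupoid $\cG|_U/D$ is a finite covering of $G^{x_i}$. It is therefore an s-proper integration over $U$. This proves (b) $\Rightarrow$ (a).

\subsection{Two cases where the obstruction plays no role}
Assume (b) without the condition on $o(A,\Lambda)$, and fix $x$. The group $\fz_x/\Lambda_x$ is divisible, so the stalk of \eqref{eq:seq} at $x$ has a retraction. The group $\cG_x$ acts on this stalk through the finite group $\cG_x/\cG_x^0E_x$, of order $n$ say. Add up the translates of the retraction and divide by $n$. This gives a homomorphism $\chi_x$ as in Lemma \ref{lem:stalk}, for the lattice $\frac1n\Lambda$. By Proposition \ref{prop:stability}, there is an s-proper integration $\cG/D$ around the leaf through $x$. This settles the case of a single leaf.

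Suppose now that $\cH$ has finite stalks. Near $x$, the sheaf $D$ is generated by finitely many sections, whose images in $\cH$ have finite order. By \eqref{eq:power} and invariance, some integer annihilates $\cH$ around the leaf through $x$. By compactness, one integer does so around $C$, and there it annihilates $o(A,\Lambda)$ as well. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Poisson manifolds}

\subsection{Symplectic integrations}
Let $(M,\pi)$ be an integrable Poisson manifold, let $A=T^*M$, and let $\Omega$ be the multiplicative symplectic form on $\cG$. An integration $\cG/D$ is symplectic exactly when the sections of $D$ are Lagrangian.

Call a form on $M$ {\bf basic} if it is annihilated by contraction and by Lie derivative along all Hamiltonian vector fields. The formula $[\alpha,\zeta]=\pounds_{\pi^\sharp\alpha}\zeta-i_{\pi^\sharp\zeta}\d\alpha$ shows that the central sections of $T^*M$ are the basic $1$-forms. The closed ones are the differentials of local Casimirs. Let $\fz^L\subset\fz$ be the subsheaf of closed forms, and $\cZ^L\subset\cZ$ the subsheaf of Lagrangian bisections.

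\begin{proposition}\label{prop:sympl}
Theorem \ref{thm:main} holds for s-proper symplectic integrations, provided that $\Lambda$ consists of closed forms and that $o(A,\Lambda)$ is replaced by the class $o(\pi,\Lambda)$ defined by \eqref{eq:seq} with $\cZ^L,\fz^L$ in place of $\cZ,\fz$. The analogue of Lemma \ref{lem:char} also holds.
\end{proposition}

\begin{proof}
By multiplicativity, $\sigma\mapsto\sigma^*\Omega$ is a homomorphism from $\cZ$ to closed $2$-forms. It sends $\exp\zeta$ to $\pm\d\zeta$, with a sign fixed by conventions. Conjugation by a bisection $b$ pulls $\Omega$ back to $\Omega+\t^*b^*\Omega-\s^*b^*\Omega$. Since $\s\circ\sigma=\t\circ\sigma$, it follows that $\cZ^L$ is invariant. It also follows, by (Z1), that $\sigma^*\Omega$ is preserved by the flows of all the vector fields $\pi^\sharp\alpha$. So $\sigma^*\Omega$ is basic.

Assume that $\Hol_x$ is compact. In the model of Proposition \ref{prop:local}, the radial homotopy operator of $V$ preserves basic forms. So a closed basic $2$-form has a basic primitive $\theta$ with $\theta(x)=0$. Using such primitives, any germ in $\cZ_x$ or $\fz_x$ can be corrected to a germ in $\cZ^L_x$ or $\fz^L_x$ with the same value. Thus
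\[ \ev(\cZ^L_x)=E_x,\qquad\ev(\fz^L_x)=\fc_x, \]
and the kernel of $\ev$ on $\cZ_x^L$ is $\exp(\fz_x^L\cap\fz_{x,0})$. In other words, Proposition \ref{prop:local} holds for the pair $\cZ^L,\fz^L$.

The arguments of Sections 3 and 4 now apply to this pair, with two remarks. In Section \ref{sec:nec}, $\Lambda^0$ consists of closed forms because $\exp\Lambda^0\subset D\subset\cZ^L$. In Step 1, the constant bisection $k$ is Lagrangian on all of $V$ because it has finite order.
\end{proof}

\subsection{Integral affine structures}
We now drop the assumption of integrability. At a regular point, $\gg_y$ is the conormal space $\nu_y^*$ to the leaf, and it is abelian.

\begin{definition}\label{def:IAS}
Let $(M,\pi)$ have compact isotropy Lie algebras. An {\bf integral affine structure} is a smooth bundle of lattices $\Lambda(y)\subset\nu^*_y$, $y\in M^\reg$, locally spanned by differentials of Casimirs, with the following property. For $x\in M$, let $\Lambda_x$ be the group of germs of differentials of Casimirs whose values at regular points lie in this bundle. Then $\ev$ maps $\Lambda_x$ isomorphically onto a lattice $\Lambda(x)\subset Z(\gg_x)$.
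\end{definition}

For a regular Poisson manifold this is the usual notion of a transverse integral affine structure.

\begin{proposition}\label{prop:poisson}
Suppose that $(M,\pi)$ satisfies (i) and (ii) of Theorem \ref{thm:2}, so that $\cN^\ext_x\subset\Lambda(x)$ for all $x\in M$. Then $(M,\pi)$ is integrable, its holonomy groups are compact, and $\Lambda$ is a lattice in $T^*M$.
\end{proposition}

\begin{proof}
Fix $x$, with leaf $S$. Write $\gg=\gg_x=\kk\oplus\fa$, with $\kk$ semisimple and $\fa=Z(\gg)$. Let $T$ be a slice with $T\cap S=\{x\}$.

\smallskip
\emph{Linearization.} The Levi decomposition theorem of Monnier and Zung \cite[Thm.~1.1]{MZ} gives functions on $T$, vanishing at $x$, which span a copy of $\kk$ under the transverse Poisson bracket and whose differentials at $x$ span $\kk$. Add Casimirs $c_1,\dots,c_r$, vanishing at $x$, whose differentials form a basis of $\Lambda_x$. The resulting coordinates identify $T$, near $x$, with a ball in the linear Poisson manifold $\gg^*=\kk^*\times\fa^*$. The $c_j$ become linear coordinates on $\fa^*$.

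\smallskip
\emph{Integrability.} Let $\widetilde K$ be the simply connected group of $\kk$, and put $K=\widetilde K\times\fa/\Lambda(x)$. For a regular point $y$ of the ball, $\gg_y$ is a Cartan subalgebra of $\gg$. The kernel $I_y$ of $\exp_K$ on $\gg_y$ is the sum of $\Lambda(x)$ and the coroot lattice. The coroot lattice is the monodromy group of $\gg^*$ at $y$, so it lies in the monodromy group $\cN_y$ of $M$. By \eqref{eq:mon}, $I_y\subset\Lambda(y)$.

The index $[\Lambda(y):I_y]$ is locally constant. The regular part of the ball is connected, so the index is a constant $n$. Hence $\exp_K(n\Lambda(y))=\{1\}$ for regular $y$. By continuity of the sections of $\Lambda$, this holds for all $y$ in the ball. So near $x$ the non-zero elements of $\cN_y\subset\Lambda(y)$ stay away from the zero section. This is the integrability criterion of \cite{CF1}.

\smallskip
\emph{The image of $\cG_x$ in $\Aut(\gg)$ is compact.} Each $g\in\cG_x$ lies on a Lagrangian bisection $b$ of $\cG|_T$. Then $\varphi=\t\circ b$ is a germ of Poisson automorphism of $\gg^*$, and $\Ad_b$ is its cotangent lift. By (Z2), $\varphi$ preserves $\Lambda_x$, so the functions $c_j\circ\varphi$ are integer combinations of the $c_j$. It also preserves $\fa^*$, which is the zero set of the Poisson structure. So $\varphi|_{\fa^*}$ is linear, and is given by the action of $g$ on $\fa^*$.

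The image $H$ of $\cG_x$ in $\GL(\fa^*)$ is a quotient of $\pi_1(S)$, so it has a finite symmetric generating set $\{h_i\}$. Choose $\lambda>1$ and a small $\delta>0$ such that, for $v\in\fa^*$ with $|v|\le\delta$, we have $|h_iv|\le\lambda|v|$ and $h_iv$ lies on the leaf through $v$. The compact shell $\{\delta\le|v|\le\lambda\delta\}\subset\fa^*$ misses $S$. Since the leaf space is Hausdorff, it also misses the leaves through all sufficiently small $v$. By induction on word length, the $H$-orbit of such a $v$ stays in the ball of radius $\delta$.

So $H$ is bounded. As it preserves a lattice, it is finite. The image of $\cG_x$ in $\Aut(\gg)=\Aut(\kk)\times\GL(\fa)$ is then a finite union of cosets of the compact group of inner automorphisms.

\smallskip
\emph{The kernel of $\cG_x\to\Aut(\gg)$ lies in $E_x$.} If $g$ acts trivially on $\gg$, then $\d_0\varphi$ is the identity and $c_j\circ\varphi=c_j$. The maps $\varphi_t(v)=\varphi(tv)/t$ form a Poisson isotopy from the identity to $\varphi$. Its generator $X_t$ kills the $c_j$ and vanishes to second order at $0$.

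The map $\xi\mapsto X_t(\xi)$ is a $1$-cocycle on $\kk$, with values in the functions on a ball which vanish to second order at $0$. This module has vanishing first cohomology, with a continuous linear homotopy operator \cite[Lemma 2.1]{MZ}. Hence $X_t$ is the Hamiltonian vector field of a smooth family of functions $f_t$ with $\d f_t(0)=0$.

The flow of $\d f_t$ gives a Lagrangian bisection $b'$ with $b'(x)=1_x$ and $\t\circ b'=\varphi$. Then $(b')^{-1}b$ is Lagrangian and covers the identity. So it is central, and its value at $x$ is $g$.

\smallskip
The last two steps show that $\Hol_x$ is compact. Finally, $\fc_x=Z(\gg_x)$, and a central section which takes values in $\Lambda$ over $M^\reg$ is closed by density. So $\Lambda$ is a lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
An s-proper symplectic integration clearly gives (i). The normal representations are the coadjoint ones, so $\fc_x=Z(\gg_x)$ for all $x$. Hence the lattice $\frac1N\Lambda^0$ of Section \ref{sec:nec} is an integral affine structure. It contains all the extended monodromy groups by \eqref{eq:uniform}, and its obstruction class vanishes by Proposition \ref{prop:sympl}.

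The converse, and the case of a single leaf, follow from Propositions \ref{prop:poisson} and \ref{prop:sympl}. For the last assertion, note that $E_x\cap\cG^0_x$ is the center of $\cG^0_x$, which has finitely many components. So $\pi_0(E_x)$ is an extension of a finite index subgroup of $\pi_1(S)$ by a finite group. If the finite covers of $S$ have $b_1=0$, then $\cH_x$ is finite.
\end{proof}

\section{The regular case}

\subsection{The obstruction as a Leray differential}
Let $M$ be compact, and let $A$ be regular, with foliation $\cF$ and leaf space $p:M\to B$. We treat two cases at once.
\begin{itemize}
\item \emph{Algebroid case.} $A$ satisfies (i) and (ii) of Theorem \ref{thm:1}, and $\Lambda$ is a lattice. We put $\cC=\fz$ and $\cA=\Lambda_\Q$. The curvature of a splitting of $A/[\gg,\gg]\to T\cF$ defines a class $\kappa\in H^2(\cF;Z(\gg))=H^2(M;\cC)$.
\item \emph{Poisson case.} The leaves are compact, $B$ is Hausdorff, and $\Lambda$ is a transverse integral affine structure. We let $\cC$ be the sheaf of Casimirs, $\cA=\{f\in\cC:\d f\in\Lambda_\Q\}$, and $\kappa=[\omega]\in H^2(\cF)=H^2(M;\cC)$. Here $\fz$ and $\cZ$ stand for $\fz^L$ and $\cZ^L$.
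\end{itemize}
In both cases $\cT:=\cC/\cA=\fz/\Lambda_\Q$ is the direct limit of the sheaves $\cT_m:=\fz/\frac1m\Lambda$.

The leaves have finite holonomy (in the Poisson case by \cite{Ep}). Each leaf $L$ has a finite regular cover $L'$ on which the holonomy of $\cF$ is trivial and $\cC$ becomes constant. In the algebroid case one takes the cover given by the image of $E_x$ in $\pi_1(L)$. In the Poisson case one takes the holonomy cover. The map $p$ is proper, and $\cA$, $\cC$, $\cT$ are sheaves of $\Q$-vector spaces. So for any of these sheaves $\cS$ we have
\begin{equation}\label{eq:stalk}
(R^qp_*\cS)_L=H^q(L;\cS)=\Hom\big(H_q(L';\Q),\cS_x\big)^{\pi_1(L)}.
\end{equation}
Hence the sequences
\begin{equation}\label{eq:R}
0\to R^qp_*\cA\to R^qp_*\cC\to R^qp_*\cT\to0
\end{equation}
are exact. The sheaves $R^qp_*\cC$ are fine, since they are modules over the smooth functions on $B$.

\begin{lemma}\label{lem:periods}
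The section of $R^2p_*\cC$ defined by $\kappa$ lies in $R^2p_*\cA$ if and only if some $\frac1m\Lambda$ contains the extended monodromy.
\end{lemma}

\begin{proof}
By Reeb stability, $L'$ covers each nearby leaf $L_y$. This covering factors through $\tilde L_y^h$, and its degree is bounded independently of $y$. Under \eqref{eq:stalk}, $\kappa$ sends a $2$-cycle in $L'$ to a function of $y$. In the algebroid case this function is the period of the curvature over the image of the cycle in $L_y$. In the Poisson case it is the symplectic area of this image, and its differential is the period of the curvature, up to sign \cite{CF2,CFM2}.

By the transfer, the image of $H_2(L';\Z)$ in $H_2(\tilde L^h_y;\Z)$ contains all multiples of the degree of $L'\to\tilde L^h_y$. A continuous section of $Z(\gg)$ with values in the groups $\Lambda(y)\otimes\Q$ is a section of $\Lambda_\Q$. Since $H_2(L';\Z)$ is finitely generated, the lemma holds near $L$. It holds globally because $M$ is compact.
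\end{proof}

In the Poisson case, Proposition \ref{prop:poisson} shows that the conditions of the lemma imply integrability and compactness of the holonomy. So characters make sense in the next statement.

\begin{theorem}\label{thm:leray}
The following are equivalent:
\begin{enumerate}[(a)]
\item some $\frac1m\Lambda$ contains the extended monodromy and has a character;
\item $\kappa\in H^0(B;R^2p_*\cA)$, and $\d_2\kappa=0$ in $H^2(B;R^1p_*\cA)$;
\item the image $c\in H^2(M;\cT)$ of $\kappa$ is pulled back from $H^2(B;p_*\cT)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:R} and the lemma, each statement implies $\kappa\in H^0(B;R^2p_*\cA)$. So we assume this.

\smallskip
(b) $\Leftrightarrow$ (c). Put $J(\cS)=\mathbb H^2(B;\tau_{\geq1}Rp_*\cS)$. Then (c) says that $c$ maps to zero in $J(\cT)$. By \eqref{eq:R} for $q=0$, the three truncated complexes form a distinguished triangle. So $J(\cA)\to J(\cC)\to J(\cT)$ is exact. By fineness, $J(\cC)=H^0(B;R^2p_*\cC)$. The image of $J(\cA)$ in $H^0(B;R^2p_*\cA)$ is the kernel of $\d_2$. The equivalence follows.

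\smallskip
To compare (a) and (c), we attach characters to trivializations of the image $c_m\in H^2(M;\cT_m)$ of $\kappa$. Let $\T_m$ be the torus bundle $Z(\gg)/\frac1m\Lambda$. Take a fine cover $\{W_i\}$ by foliation charts, and put $X_i=\T_m|_{W_i}$.

In the algebroid case, write the curvature as $\d_\cF\theta_i$ on $W_i$. The leafwise connection $\theta_i$ defines an infinitesimal action of $A$ on $X_i$, in which $Z(\gg)$ acts by translations. If $\theta_i-\theta_j=\d_\cF f_{ij}$, translation by $\pm f_{ij}$ intertwines the actions on $X_i$ and $X_j$.

In the Poisson case we follow \cite{DD}. Choose $1$-forms $\theta_i$ on $W_i$ such that $\d\theta_i$ restricts to $\omega$ on the leaves. The canonical $2$-form of $\T_m$ plus $\d\theta_i$ makes $X_i$ into a symplectic realization, on which $T^*M$ acts. If $\theta_i-\theta_j=\d f_{ij}+\beta_{ij}$, with $\beta_{ij}$ conormal to $\cF$, translation by $\pm\beta_{ij}$ is an isomorphism of realizations.

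In both cases the translations fail to satisfy the cocycle condition by a \v Cech cocycle representing $\pm c_m$. So a trivialization of this cocycle over a saturated open set $W$ glues the $X_i$ into a principal $\T_m$-bundle $X\to W$, with an action of $A$. The action is complete because the fibers are compact, so it integrates to an action of $\cG$.

A germ $\sigma\in\cZ$ acts on $X$ by a map which covers the identity and commutes with the action of $A$. In the Poisson case this map is also symplectic. It is therefore the translation by a section $\chi_X(\sigma)$ of $\cT_m$. With the appropriate sign, $\chi_X$ is a character for $\frac1m\Lambda$. Lifting paths chart by chart, we see what happens when the trivialization is changed by a class $e\in H^1(W;\cT_m)$: up to a fixed sign, $\chi_X(\sigma)$ changes by the holonomy of $e$ along the loop underlying $\sigma$.

Let $\cP_m$ be the sheaf on $B$ of local isomorphism classes of trivializations. Where it is non-empty, it is a torsor under $R^1p_*\cT_m$. By the Leray spectral sequence, it has a global section exactly when $c_m$ is pulled back from $H^2(B;p_*\cT_m)$. The same holds for $\cP=\varinjlim\cP_m$ and $c$. Note that cohomology commutes with these direct limits, because $M$ and $B$ are compact Hausdorff.

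\smallskip
(c) $\Rightarrow$ (a). For some $m$ the sheaf $\cP_m$ has a global section. The corresponding local characters $\chi_X$ agree on overlaps.

\smallskip
(a) $\Rightarrow$ (c). Let $\chi$ be a character, and regard all characters as taking values in $\cT$. The stalk $\cP_L$ is non-empty, because $\kappa$ lies in $R^2p_*\cA$. The group $\pi_0(E_x)$ is an extension of $\pi_1(L')$ by a finite group. So \eqref{eq:stalk} gives
\[ (R^1p_*\cT)_L=\Hom(\cH_x,\cT_x)^{\cG_x}. \]
Two characters differ at $x$ by an element of this group. Hence there is exactly one $X\in\cP_L$ such that $\chi_X=\chi$ on $\cZ_x$.

By Step 1 of Section 4, $\cZ$ is generated near $x$ by $\exp\fz$ and finitely many sections. So $\chi_X=\chi$ near $x$, and by equivariance near $L$. By uniqueness, these germs $X$ form a global section of $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Lemma \ref{lem:char}, conditions (ii) and (iii) of Theorem \ref{thm:2} say that some transverse integral affine structure satisfies (a) of Theorem \ref{thm:leray}. Now apply Theorem \ref{thm:2} with $C=M$.
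\end{proof}

\subsection{Examples}
Let $N\to\T^2$ be the circle bundle whose Euler class is a generator $e\in H^2(\T^2;\Z)$. Let $\theta$ be a connection form on $N$, and $\phi$ the angle form on $\R/\Z$. The Kodaira--Thurston manifold $N\times\R/\Z$ is a principal $2$-torus bundle over $\T^2$. In its Leray spectral sequence, $\d_2[\theta]=\pm e$ and $\d_2[\phi]=0$.

The first example shows that (iv) cannot be omitted from Theorem \ref{thm:1}.

\begin{example}
Let $\cF$ be the foliation of $N\times\R/\Z$ by these tori. Let $A=T\cF\oplus\R$ be the central extension defined by the leafwise form $\theta\wedge\phi$. Over a disk in $\T^2$, prequantization of the fibers gives an s-proper integration, so (i) and (ii) hold. The extended monodromy groups equal $\Z$, and the lattices containing them are the constant lattices $\frac1m\Z$. For each of these, $\cA=\Q$ and
\[ \d_2\kappa=\pm\, e\otimes[\phi]\neq0. \]
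So $A$ has no compact integration.
\end{example}

\begin{example}\label{ex:five}
Let $M$ be the fiber product over $B=\T^2$ of five copies of $N\times\R/\Z$. It is a $12$-dimensional nilmanifold, and a principal $\T^{10}$-bundle over $B$. For $a\in(\R\setminus\{0\})^5$, let $\pi_a$ be the Poisson structure whose leaves are the fibers, with symplectic form
\[ \omega_a=\sum_{i=1}^5a_i\,\theta_i\wedge\phi_i. \]
Symplectic areas do not vary, so the extended monodromy is trivial.

The forms $\theta_i,\phi_i$, together with a coframe of $B$, give a commuting frame of $T^*M$. So $T^*M$ is the action algebroid of $\R^{12}$ acting through $\T^{10}$. It has the compact integration $\T^{12}\ltimes M$, for every $a$. We claim that nevertheless
\[ \pi_a\ \text{is of compact type}\iff a_1,\dots,a_5\ \text{are linearly dependent over }\Q. \]

A transverse integral affine structure is an integral affine structure on $B$, and $\cA$ is pulled back from a local system on $B$, which we also call $\cA$. Its stalk $\cA_b$ is an extension of $\Q^2$ by the constants $\R$. We have $R^1p_*\cA=\cA\otimes_\Q H^1(\T^{10};\Q)$ and
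\[ \d_2[\omega_a]=\pm\sum_{i=1}^5(a_ie)\otimes[\phi_i]. \]
So we need $a_ie=0$ in $H^2(B;\cA)$ for every $i$. Let $\gamma_1,\gamma_2$ generate $\pi_1(B)$. By Poincar\'e duality,
\[ H^2(B;\cA)=\cA_b/I,\qquad I=(\gamma_1-1)\cA_b+(\gamma_2-1)\cA_b, \]
and $a_ie$ corresponds to the constant function $\pm a_i$. The $\gamma_j$ fix the constants, so $\dim_\Q I\le4$. If $\pi_a$ is of compact type, then all the $a_i$ lie in $I$, so they are linearly dependent.

Conversely, suppose that the $a_i$ lie in the $\Q$-span of four non-zero real numbers. Arrange these in a $2\times2$ matrix, doubling one entry if necessary to make the matrix invertible, and let $v_1,v_2$ be its columns. Identify $B$ with $\R^2/(\Z v_1+\Z v_2)$, with the integral affine structure induced by the standard one on $\R^2$. Then $I$ is the $\Q$-span of the four numbers. Hence $\d_2[\omega_a]=0$, and $\pi_a$ is of compact type by Theorem \ref{thm:3}.
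\end{example}

\section{Some open questions}

Compactness of $C$ was used to bound several indices, and compactness of the leaves was used throughout. We do not answer the following questions.
\begin{enumerate}[Q1.]
\item Suppose that $M$ is not compact and that $A$ has an s-proper integration around every compact saturated set. What obstructs a global one?
\item Is there a similar criterion for proper integrations with non-compact leaves?
\item Can $o(A,\Lambda)$ be computed from a curvature class, as in Theorem \ref{thm:leray}, when $A$ is not regular?
\item What is the analogue of Theorem \ref{thm:2} for twisted Dirac structures?
\end{enumerate}

\appendix
\section{A stability result}

The following variant of Reeb stability was used in Sections 2 and 4. It relies only on (Z1)--(Z3). We give a proof because $\cG=\cG(A)$ is not assumed to be Hausdorff.

\begin{proposition}\label{prop:stability}
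Let $A$ be integrable, and suppose that the leaf $L$ through $x$ is compact. Let $\Delta\subset\cZ_x$ be a $\cG_x$-invariant subgroup which $\ev$ maps injectively onto a discrete cocompact subgroup of $\cG_x$.

Then there are a connected saturated neighborhood $U$ of $L$ and a locally constant subsheaf $D\subset\cZ|_U$, with $D_x=\Delta$, such that $\cG|_U/D$ is an s-proper integration of $A|_U$. Moreover, $\cG|_U$ is Hausdorff. If $\Delta$ lies in the stalk of an invariant subsheaf of groups of $\cZ$, then $D$ can be taken inside this subsheaf.
\end{proposition}

\begin{proof}
Put $\widetilde P=\s^{-1}(x)$, a principal $\cG_x$-bundle over $L$. Then $P=\widetilde P/\Delta$ is a compact manifold with fundamental group $\Delta$, so $\Delta$ is finitely presented. Hence it is realized by a group of central bisections over a neighborhood of $x$. In the situation of the last assertion, we take these to be sections of the given subsheaf.

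Let $V$ be a small ball in a slice at $x$, with $V\cap L=\{x\}$. We will shrink it several times. The group $\Delta$ acts on $X=\s^{-1}(V)$ by $g\sigma:=g\,\sigma(\s(g))$, preserving $\s$ and $\t$.

\smallskip
\emph{There is an equivariant map $f:\widetilde P\times V\to X$ with $\s f(q,v)=v$ and $f(q,x)=q$.} Over a small open subset of $P$, such a map is obtained from a submersion chart for $\s$, extended by equivariance.

To patch two such maps $f$ and $f'$, use the exponential map $\Exp$ of an $A$-connection. It identifies a neighborhood of the zero section of $A$ with an open neighborhood of the units. The map $f'f^{-1}$ is $\Delta$-invariant and takes unit values for $v=x$. So over a relatively compact part of the overlap, and after shrinking $V$, we can write $f'=\Exp(w)f$. Here $w$ is an invariant map to $A$ which vanishes for $v=x$. For a cut-off function $\eta$ on $P$, the map $\Exp(\eta w)f$ interpolates between $f$ and $f'$. Since $P$ is compact, finitely many such steps produce $f$.

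\smallskip
\emph{The map $f$ is a diffeomorphism.} By compactness of $P$, we can shrink $V$ so that each $f(\cdot,v):\widetilde P\to\s^{-1}(v)$ is a local diffeomorphism. The pullback of a right-invariant metric on $\s^{-1}(v)$ is $\Delta$-invariant, hence complete. So $f(\cdot,v)$ is a covering map. It is a diffeomorphism, because $\s^{-1}(v)$ is connected and simply connected. Thus $X/\Delta\simeq P\times V$.

\smallskip
\emph{The germs of $\Delta$ are invariant under $\cG|_V$, for small $V$.} Write $\Delta_v\subset\cZ_v$ for the group of germs of $\Delta$ at $v$. Call an arrow $h\in\cG|_V$ good if $h\cdot\Delta_{\s(h)}=\Delta_{\t(h)}$. This property is invariant under the right action of $\Delta$. Since $\Delta$ is finitely generated and $\cG_x$-invariant, continuity of the action shows that all arrows near $\cG_x$ are good.

Let $V'\subset V$ be a compact neighborhood of $x$. The image of $\cG|_{V'}$ in $X/\Delta$ is compact, and it meets the fiber over $x$ exactly in $\cG_x/\Delta$. So the sources of the arrows of $\cG|_{V'}$ which are not good stay away from $x$. After shrinking $V$, all arrows are good.

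\smallskip
Now let $U=\t(X)$, and put $D_{\t(h)}:=h\cdot\Delta_{\s(h)}$ for $h\in X$. This is well defined by the last step. The map $\t:X\to U$ is a submersion. Let $u$ be a section of it over an open set $W$. Conjugation by $u$ trivializes $D|_W$. Right multiplication by $u$ identifies $\s^{-1}(W)$ with $\widetilde P\times W$, and the action of $D$ with that of $\Delta$.

So $\cG|_U$ is Hausdorff, and $\cG|_U/D$ is a Lie groupoid integrating $A|_U$ whose source map is a fiber bundle with compact fiber $P$.
\end{proof}

\end{document}
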